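\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\FF}{\mathrm{II}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{prelim}[theorem]{Preliminaries}

\begin{document}

\title[Short proofs for the gradient-free Willmore approximation]
{Short proofs for the gradient-free approximation of the Willmore functional and its flow}
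\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the $\Gamma$--limsup theorem of Dabrock, Kn\"uttel and
R\"oger [\emph{Asymptot. Anal. 133 (2023)}] for the gradient-free diffuse Willmore energy.
The recovery sequence is explicit and the nonlocal operator in the energy is never expanded.
The same sequence leads to short proofs of their lower bound and of their sharp interface
limits for the gradient flows, where only the leading term of their ansatz is needed.
\end{abstract}
\subjclass[2020]{49J45, 35R35, 35B25}
\keywords{Willmore functional, Willmore flow, phase field, recovery sequence, inner variation}
\maketitle

\section{Introduction}

A basic measure for the bending of a closed hypersurface $\Gamma\subset\R^n$ with mean
curvature $H$ is its Willmore energy
\[
  \calW(\Gamma):=\int_\Gamma H^2 .
\]
In a diffuse approximation one replaces $\Gamma$ by a function that passes from $-1$ to $1$
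across a layer of width $\eps$. The standard approximation modifies a proposal of De Giorgi
\cite{DG} and integrates the squared $L^2$-gradient of the Cahn--Hilliard energy. For smooth
limits the upper bound is due to Bellettini and Paolini \cite{BP}. The lower bound was proved
by R\"oger and Sch\"atzle \cite{RS} for $n=2,3$, and a recent preprint of Freguglia and Inversi
\cite{FI} treats all dimensions. The gradient flow was analyzed formally in \cite{LM,Wa} and
rigorously in \cite{FL}. An upper bound for a fractional variant is given in \cite{CFI}.

\medskip
This note concerns the gradient-free model. Let $W$ be a double well potential, put
$f(\tau):=\tau+\frac12W'(\tau)$, and let $\calA_\eps:=(1-\eps^2\Delta)^{-1}$ with Neumann
conditions on a domain $\Omega$. Building on work of Solci and Vitali \cite{SV}, Amstutz and
Van Goethem \cite{AG} approximated the perimeter by functionals of the form
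\[
  \calP_\eps(u):=\frac1{2\eps}\int_\Omega\big(u(u-\calA_\eps u)+W(u)\big)\geq0 .
\]
Dabrock, Kn\"uttel and R\"oger \cite{DKR} introduced the corresponding curvature energy
\[
  \calW_\eps(u):=\frac1\eps\int_\Omega H_\eps(u)^2,\qquad
  H_\eps(u):=\nabla_{L^2}\calP_\eps(u)=\frac1\eps\big(f(u)-\calA_\eps u\big),
\]
whose gradient is
\begin{equation}\label{eq:gradient}
  \nabla_{L^2}\calW_\eps(u)=\frac2{\eps^2}\big(f'(u)-\calA_\eps\big)H_\eps(u).
\end{equation}
They found constants $c_0,\sigma>0$ such that every $C^4$-boundary $\Gamma$ has a recovery
sequence with $\calW_\eps(u_\eps)\to c_0\sigma\calW(\Gamma)$. For phase fields that admit an
asymptotic expansion they also showed that this value is optimal, and that the gradient flows
of $\calP_\eps$ and $\calW_\eps$ lead to mean curvature flow and Willmore flow. These are
Theorems 3.10, 3.9 and 4.3 of \cite{DKR}; our numbering and comparisons refer to the arXiv
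version. The results are also treated in Kn\"uttel's thesis \cite{Kn}, and we know of no other
source for them.

The proofs in \cite{DKR} prescribe $u_\eps$ and expand $\calA_\eps u_\eps$ in exponentially
weighted spaces. The corrector comes from the Fredholm theory of a nonlocal operator and its
decay from the stable manifold theorem. The Willmore flow appears after three orders of the
expansion have been matched.

\medskip
Our aim is to prove the three theorems without these tools. We use the following observations.
\begin{enumerate}
\item One can prescribe $v_\eps$ and \emph{define} $u_\eps:=v_\eps-\eps^2\Delta v_\eps$. Then
$\calA_\eps u_\eps=v_\eps$ exactly, and the corrector is obtained by integrating twice. The
whole proof of the $\Gamma$--limsup statement, Theorem~\ref{thm:limsup}, is contained in
Lemmas~\ref{lem:profile} and \ref{lem:corrector} and Proposition~\ref{pro:model}.
\item The lower bound, Theorem~\ref{thm:liminf}, follows by comparing with this sequence and
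moving $\calA_\eps$ to a test function on which its value is known.
\item In Theorem~\ref{thm:flow} one inner variation produces the Willmore operator in weak
form. No profile beyond the leading one has to be identified.
\end{enumerate}
As in \cite{DKR}, the last two theorems are conditional on an ansatz. Our hypotheses are
weaker than the ones used there, but we do not prove a general $\Gamma$--liminf inequality.

The optimal profile, the constants $c_0,\sigma$ and the equation for a corrector proportional
to $H$ are due to \cite{DKR}. Solving such an equation by reduction of order is classical for
the Allen--Cahn operator, see for example \cite{ABC}. The use of inner variations to pass to a
sharp interface limit goes back to Luckhaus and Modica \cite{LuM}. For the standard diffuse
Willmore energy, the convergence of critical points under an ansatz was studied by Du, Liu,
Ryham and Wang \cite{DLRW}. No result of these papers is needed below.

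\begin{prelim}
Throughout, $\Omega\subset\R^n$ is a bounded Lipschitz domain and $\eps>0$ is small. Integrals
are taken with respect to Lebesgue or surface measure. The symbol $O(\cdot)$ denotes a bound
that is uniform in all variables. We write
\[
  \langle\phi,\psi\rangle_\eps:=\frac1\eps\int_\Omega\phi\psi,\qquad
  \|\phi\|_\eps^2:=\langle\phi,\phi\rangle_\eps,\qquad\text{so that}\quad
  \calW_\eps(u)=\|H_\eps(u)\|_\eps^2 .
\]
The operator $\calA_\eps$ is self-adjoint on $L^2(\Omega)$, and by its definition
\begin{equation}\label{eq:inverse}
  \calA_\eps(\xi-\eps^2\Delta\xi)=\xi\qquad
  \text{if $\xi\in C^2(\Omega)$ is constant near $\partial\Omega$.}
\end{equation}
In Section~\ref{sec:flow} we also use the energy estimate and the maximum principle,
\begin{equation}\label{eq:bounds}
  \|\calA_\eps\phi\|_\eps^2+\|\eps\nabla\calA_\eps\phi\|_\eps^2\leq\|\phi\|_\eps^2,\qquad
  \|\calA_\eps\phi\|_{L^\infty}\leq\|\phi\|_{L^\infty},
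\end{equation}
and the interior regularity $\calA_\eps\phi\in C^1(\Omega)\cap H^2_{\rm loc}(\Omega)$ for
bounded $\phi$, see \cite{GT}.
\end{prelim}

\begin{assumption}[on the potential]
Let $W\in C^4(\R)$ be nonnegative and vanish exactly at $\pm1$. Assume that $W''(\pm1)>0$ and
that $f'>0$ on $[-1,1]$. This includes all potentials considered in \cite{DKR}. Note that
$f(\pm1)=\pm1$. We fix $g\in C^3(\R)$ with bounded derivatives such that $g(f(\tau))=\tau$ in
a neighborhood of $[-1,1]$, and we set
\[
  \Psi:=W+\tfrac14(W')^2,\qquad\text{so that}\quad\Psi'=W'f' .
\]
\end{assumption}

\section{One space dimension: The profile and its corrector}

We define $q$ and $U$, which are the profiles $v_0$ and $u_0$ of \cite[Theorem 2.1]{DKR}, by
\[
  q'=\sqrt{\Psi(g(q))},\quad q(0)=f(0),\qquad U:=g(q).
\]

\begin{lemma}[Profile]\label{lem:profile}
The functions $q$ and $U$ are increasing $C^3$-diffeomorphisms from $\R$ onto $(-1,1)$, with
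$U(0)=0$ and
\begin{equation}\label{eq:profile}
  f(U)=q,\qquad q-q''=U,\qquad f'(U)U'=q',\qquad q'-q'''=U' .
\end{equation}
Moreover, $q'$ is comparable to $1-q^2$ and decays exponentially, and each of $q-\sgn$,
$U-\sgn$, $q''$, $q'''$, $U'$, $U''$ is $O(q')$.
\end{lemma}

\begin{proof}
The zeros $\pm1$ of $\Psi$ are nondegenerate, so $\sqrt{\Psi(g(\tau))}$ is comparable to
$1-\tau^2$ on $[-1,1]$. Hence $(\operatorname{artanh}q)'$ lies between two positive constants.
This gives global existence and the decay of $q'$. Differentiating the equation for $q$ yields
$q''=\frac12W'(U)=q-U$, and \eqref{eq:profile} follows. Finally $|q''|\leq\sqrt{\Psi(U)}=q'$,
and the other bounds follow from $U=g(q)$ and \eqref{eq:profile}.
\end{proof}

The constants in all our theorems are
\begin{equation}\label{eq:constants}
  c_0:=\int_\R(q')^2,\qquad \sigma:=c_0\Big/\int_\R(U')^2 .
\end{equation}

\begin{lemma}[Corrector]\label{lem:corrector}
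The function
\[
  \theta(s):=q'(s)\int_0^s\frac{m}{(q')^2},\qquad\text{where}\quad
  m(s):=\int_{-\infty}^s\big((q')^2-\sigma(U')^2\big),
\]
decays exponentially together with $\theta'$ and $\theta''$, and solves
\begin{equation}\label{eq:corrector}
  f'(U)\,(q'+\theta-\theta'')-\theta=\sigma U' .
\end{equation}
\end{lemma}

\begin{proof}
Multiplied by $U'$, equation \eqref{eq:corrector} becomes
$(q'\theta'-q''\theta)'=(q')^2-\sigma(U')^2$, by \eqref{eq:profile}. This holds because
$q'\theta'-q''\theta=m$. The choice of $\sigma$ gives $m(+\infty)=0$, so for $s\geq0$
\[
  |m(s)|\leq C\int_s^\infty(q')^2\leq C\int_s^\infty(1-q)q'\leq C(1-q(s))^2\leq Cq'(s)^2 .
\]
The same bound follows for $s\leq0$ by integrating over $(-\infty,s)$. Thus $\theta$ and
$\theta'$ are $O((1+|s|)q')$, and by \eqref{eq:corrector} so is $\theta''$.
\end{proof}

The next lemma is not needed for the $\Gamma$--limsup statement. Its proof allows for the fact
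that $f$ need not be monotone outside $[-1,1]$.

\begin{lemma}[Uniqueness]\label{lem:unique}
Let $u\in C^0(\R)$ have limits $\pm1$ at $\pm\infty$, and suppose that $v:=f(u)$ solves
$v-v''=u$ in distributions. Then $u=U(\cdot-h)$ for some $h\in\R$.
\end{lemma}

\begin{proof}
We have $v\in C^2$ and $2v''=W'(u)$. For $a=u(s)$ and $b=u(s+\lambda)$, an integration by parts
gives
\[
  \Psi(b)-\Psi(a)=W'(b)\big(f(b)-f(a)\big)-\int_a^bW''(\tau)\big(f(\tau)-f(a)\big)\,d\tau .
\]
Each $\tau$ in the integral is a value of $u$ between $s$ and $s+\lambda$. Hence
$f(\tau)-f(a)=O(|\lambda|)$ and the integral is $o(|\lambda|)$. It follows that $\Psi(u)$ is
differentiable with derivative $W'(u)v'=2v''v'$. So $(v')^2-\Psi(u)$ is constant, and the
constant is zero because $v$ is bounded and $\Psi(u)\to0$ at infinity.

At a zero $h$ of $u$ we therefore have $v=q(0)$ and $v'=\pm q'(0)$. On the maximal interval
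around $h$ where $|u|<1$, the function $v$ solves $v''=v-g(v)$, as does $q$. Thus
$u=U(\pm(\cdot-h))$ there. Since $|U|<1$ the interval is $\R$, and the limits of $u$ determine
the sign.
\end{proof}

\section{The $\Gamma$--limsup construction and the lower bound}\label{sec:static}

We first build a phase field whose diffuse curvature can be read off directly. It is the
recovery sequence, and it serves as a comparison function in all later proofs.

\begin{assumption}\label{ass:Gamma}
Let $E\Subset\Omega$ be open with $C^4$-boundary $\Gamma$, and let $d$ be the signed distance
to $\Gamma$, positive in $E$. Fix $\delta>0$ such that $\omega:=\{|d|<2\delta\}\Subset\Omega$
is a tubular neighborhood and $d\in C^4(\overline\omega)$, see \cite[Lemma 14.16]{GT}. The
projection onto $\Gamma$ is $\Pi(x):=x-d(x)\nabla d(x)$. On $\Gamma$, the inner normal is
$\nu=\nabla d$, the mean curvature is $H=-\Delta d$, and the second fundamental form has norm
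$|\FF|=|\nabla^2d|$. We extend $H$ by $-\Delta d$ to $\omega$ and by zero to the rest of
$\Omega$.
\end{assumption}

\begin{remark}[Coordinates and notation]
Let $\eta\in C^4_c(\omega)$ equal $1$ on $\{|d|\leq\delta\}$. Given a shift $h\in C^2(\Gamma)$
we set
\[
  z:=\frac d\eps-h\circ\Pi\ \text{ in }\omega,\qquad z:=\frac d\eps\ \text{ elsewhere},\qquad
  \rho:=e^{-c|d|/\eps}.
\]
Only the lower bound requires $h\neq0$. As functions on $\Omega$, the profiles $q,U,\theta$ and
their derivatives are evaluated at $z$. We take $c>0$ so small that the decaying functions of
Lemmas~\ref{lem:profile} and \ref{lem:corrector} are $O(\rho^2)$. On $\{|d|\geq\delta\}$ they
are then $O(\eps^k\rho)$ for every $k$, which absorbs all errors caused by $\eta$.

In $\omega$ we have $\eps^2|\nabla z|^2=1+O(\eps^2)$ and $\eps^2\Delta z=-\eps H+O(\eps^2)$.
For $b\in C^2_c(\omega)$ and $P\in\{\theta,q'\}\cup C_c^\infty(\R)$ the chain rule therefore
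gives, in all of $\Omega$,
\begin{align}
  (1-\eps^2\Delta)\big(\eta q+(1-\eta)\sgn d\big)&=U+\eps Hq'+O(\eps^2\rho),\label{eq:chain1}\\
  (1-\eps^2\Delta)\big(bP(z)\big)&=b\,(P-P'')(z)+O(\eps\rho).\label{eq:chain2}
\end{align}
The coordinates $x=y+\eps s\nu(y)$, $y\in\Gamma$, have Jacobian $\eps(1+O(\eps|s|))$. Hence
$\int_\Omega\rho=O(\eps)$ and
\begin{equation}\label{eq:coarea}
  \frac1\eps\int_\Omega b\,P(z)=\int_\R P\,\int_\Gamma b+O(\eps)
\end{equation}
whenever $P$ decays exponentially and $b$ is bounded in $\Omega$ and Lipschitz near $\Gamma$.
\end{remark}

\subsection{The recovery sequence}

We define
\begin{equation}\label{eq:model}
  v_\eps^*:=\eta\,(q+\eps H\theta)+(1-\eta)\sgn d,\qquad
  u_\eps^*:=v_\eps^*-\eps^2\Delta v_\eps^* .
\end{equation}

\begin{proposition}\label{pro:model}
In $\Omega$ we have
\[
  \calA_\eps u^*_\eps=v^*_\eps,\qquad u^*_\eps=U+O(\eps\rho),\qquad
  H_\eps(u^*_\eps)=\sigma HU'+O(\eps\rho).
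\]
\end{proposition}

\begin{proof}
The function $v^*_\eps$ is of class $C^2$ and equals $-1$ near $\partial\Omega$, so the first
claim is \eqref{eq:inverse}. By \eqref{eq:chain1} and \eqref{eq:chain2},
\[
  v^*_\eps=q+\eps H\theta+O(\eps^2\rho),\qquad
  u^*_\eps=U+\eps H(q'+\theta-\theta'')+O(\eps^2\rho).
\]
Since $f(U)=q$, Taylor's formula and \eqref{eq:corrector} give
\[
  \frac{f(u^*_\eps)-v^*_\eps}\eps
  =H\big(f'(U)(q'+\theta-\theta'')-\theta\big)+O(\eps\rho)=\sigma HU'+O(\eps\rho).\qedhere
\]
\end{proof}

\begin{theorem}[$\Gamma$--limsup estimate]\label{thm:limsup}
Under Assumption~\ref{ass:Gamma}, the functions $u^*_\eps$ with $h=0$ converge to $2\chi_E-1$
in $L^1(\Omega)$, and
\[
  \calW_\eps(u^*_\eps)=c_0\sigma\,\calW(\Gamma)+O(\eps).
\]
\end{theorem}

\begin{proof}
The convergence follows from $u^*_\eps-\sgn d=O(\rho)$. By Proposition~\ref{pro:model},
\eqref{eq:coarea} and \eqref{eq:constants},
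\[
  \calW_\eps(u_\eps^*)=\sigma^2\int_\R(U')^2\int_\Gamma H^2+O(\eps)
  =c_0\sigma\,\calW(\Gamma)+O(\eps).\qedhere
\]
\end{proof}

\subsection{Optimality of the constant}

\begin{assumption}\label{ass:ansatz}
Let $u_\eps\in L^2(\Omega)$ satisfy
\[
  u_\eps=u_0(d/\eps,\Pi)+O(\eps)\quad\text{in }\omega,
\]
where $u_0\colon\R\times\Gamma\to\R$ is bounded and continuous, $u_0(\pm\infty,y)=\pm1$ for all
$y\in\Gamma$, and $u_0(0,\cdot)\in C^2(\Gamma)$.
\end{assumption}

A family as in \cite[Assumption 3.5]{DKR}, of any order $K\geq0$, has these properties: take
its leading profile as $u_0$, and note that the higher profiles and the remainder are bounded.

For $b\in C^2_c(\omega)$ we use the test function $\psi_b:=(1-\eps^2\Delta)(bq')$. By
\eqref{eq:inverse}, \eqref{eq:chain2} and \eqref{eq:profile} it satisfies
\begin{equation}\label{eq:test}
  \calA_\eps\psi_b=bq',\qquad\psi_b=bU'+O(\eps\rho),\qquad
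  \big(f'(U)-\calA_\eps\big)\psi_b=O(\eps\rho).
\end{equation}

\begin{lemma}\label{lem:weak}
Let Assumptions~\ref{ass:Gamma} and \ref{ass:ansatz} hold, and let
$\liminf_{\eps\to0}\calW_\eps(u_\eps)<\infty$. Then $u_0(s,y)=U(s-h(y))$ with
$h\in C^2(\Gamma)$. With this shift,
\begin{equation}\label{eq:weak}
  \langle H_\eps(u_\eps),\psi_b\rangle_\eps=c_0\int_\Gamma Hb+O(\eps)
  \qquad\text{for every }b\in C_c^2(\omega).
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi:=bP(d/\eps)$ with $P\in C_c^\infty(\R)$. Along a sequence of bounded energy,
\eqref{eq:inverse} gives
\[
  \langle f(u_\eps),\xi-\eps^2\Delta\xi\rangle_\eps-\langle u_\eps,\xi\rangle_\eps
  =\eps\langle H_\eps(u_\eps),\xi-\eps^2\Delta\xi\rangle_\eps\to0 .
\]
In the coordinates $(s,y)$ the left side tends to
$\int_\Gamma b\int_\R\big(f(u_0)(P-P'')-u_0P\big)$, by \eqref{eq:chain2}. Hence
Lemma~\ref{lem:unique} applies to each $u_0(\cdot,y)$, and the shift
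$h=-U^{-1}(u_0(0,\cdot))$ is of class $C^2$.

Form $u^*_\eps$ with this shift. Then $r:=(u_\eps-u_\eps^*)/\eps$ is $O(1)$ in $\omega$, so
$f(u_\eps)-f(u^*_\eps)=\eps f'(U)r+O(\eps^2)$ there. Both $\psi_b$ and $\calA_\eps\psi_b$ are
supported in $\omega$, and \eqref{eq:test} yields
\[
  \langle H_\eps(u_\eps)-H_\eps(u^*_\eps),\psi_b\rangle_\eps
  =\big\langle r,(f'(U)-\calA_\eps)\psi_b\big\rangle_\eps+O(\eps)=O(\eps).
\]
For $u^*_\eps$ itself, \eqref{eq:weak} follows from Proposition~\ref{pro:model},
\eqref{eq:test} and \eqref{eq:coarea}.
\end{proof}

\begin{theorem}[Lower bound]\label{thm:liminf}
Under Assumptions~\ref{ass:Gamma} and \ref{ass:ansatz},
\[
  \liminf_{\eps\to0}\calW_\eps(u_\eps)\geq c_0\sigma\,\calW(\Gamma).
\]
\end{theorem}

\begin{proof}
We may assume that the left side is finite. Lemma~\ref{lem:weak} with $b=\sigma\eta H$ gives
\[
  \calW_\eps(u_\eps)\geq2\langle H_\eps(u_\eps),\psi_b\rangle_\eps-\|\psi_b\|_\eps^2
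  =2c_0\sigma\,\calW(\Gamma)-c_0\sigma\,\calW(\Gamma)+O(\eps).\qedhere
\]
\end{proof}

\section{Convergence to mean curvature flow and Willmore flow: an inner variation}
\label{sec:flow}

We now let the sets and the phase fields depend on time. The notation of
Section~\ref{sec:static} is used at each time, always with $h=0$.

\begin{assumption}[The moving sets]\label{ass:sets}
Let the sets $E(t)$, $t\in[0,T]$, lie in a fixed compact subset of $\Omega$ and satisfy
Assumption~\ref{ass:Gamma} with a common $\delta$. Let $d$ be continuous, and let $\partial_td$
and the spatial derivatives of $d$ up to order four be bounded and continuous on
$\omega_T:=\{(x,t):|d(x,t)|<2\delta\}$. The velocity of $\Gamma(t)$ in the direction $\nu$ is
$\calV=-\partial_td$.
\end{assumption}

\begin{assumption}[The phase fields]\label{ass:fields}
Let $u_\eps$ be smooth functions on $\Omega\times[0,T]$ with
$\calP_\eps(u_\eps(\cdot,0))+\calW_\eps(u_\eps(\cdot,0))\leq C$. Suppose that, for some $c>0$
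in the definition of $\rho$,
\[
  u_\eps=u_0(d/\eps,\Pi,t)+O(\eps\rho+\eps^2)\ \text{ in }\omega_T,\qquad
  u_\eps=\sgn d+O(\eps^2)\ \text{ elsewhere}.
\]
Here $u_0$ is bounded and continuous, with $u_0(\pm\infty,y,t)=\pm1$ and $u_0(0,y,t)=0$ for
$y\in\Gamma(t)$.
\end{assumption}

This covers \cite[Assumptions 4.1 and 4.2]{DKR}. There the inner expansion is
$u_0+\eps u_1+\eps^2u_2$ with $u_0-\sgn$, $u_1$, $u_2$ decaying exponentially, the remainder is
$O(\eps^3)$, and the condition $\{u_\eps(\cdot,t)=0\}=\Gamma(t)$ forces $u_0(0,y,t)=0$.

An inner variation along a vector field $X$ would test \eqref{eq:gradient} with
$X\cdot\nabla u$. As we have no bound on $\nabla u_\eps$, we use
$X\cdot\nabla\calA_\eps u/f'(u)$ instead. We write $DX=(\partial_jX_i)_{ij}$ and
$Y:=\Delta X-2\nabla\Div X$. The product rule gives, for $\phi\in C^3$,
\begin{equation}\label{eq:commutator}
  \Delta(X\cdot\nabla\phi)-X\cdot\nabla\Delta\phi=2\Div(DX\nabla\phi)+Y\cdot\nabla\phi .
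\end{equation}

\begin{lemma}[Inner variation]\label{lem:inner}
Let $X\in C^2_c(\Omega;\R^n)$. Suppose that $|u|\leq1+O(\eps)$ and that $H_\eps:=H_\eps(u)$ is
$O(1)$. Put $v:=\calA_\eps u$, $w:=\calA_\eps H_\eps$ and $G:=\nabla_{L^2}\calW_\eps(u)$. Then
\begin{equation}\label{eq:inner}
\begin{split}
  \int_\Omega G\,\frac{X\cdot\nabla v}{f'(u)}
  =\int_\Omega\Big(-\frac1\eps H_\eps^2\Div X-2wY\cdot\nabla v+4\nabla w\cdot DX\nabla v\Big)&\\
  {}+O\big(\sqrt\eps\,\|G\|_\eps\big)&.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Multiply \eqref{eq:commutator} by $w$ and integrate by parts. By density we may then take
$\phi=v$:
\[
  \int_\Omega\big(\Delta w\,X\cdot\nabla v+\Delta v\Div(wX)\big)
  =\int_\Omega\big(wY\cdot\nabla v-2\nabla w\cdot DX\nabla v\big)=:B .
\]
Since $\eps^2\Delta v=v-u$, $\eps^2\Delta w=w-H_\eps$ and $\int_\Omega\Div(vwX)=0$, this reads
\begin{equation}\label{eq:noether}
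  \int_\Omega\big(H_\eps\,X\cdot\nabla v+u\Div(wX)\big)=-\eps^2B .
\end{equation}

To integrate by parts once more we replace $u$ by a function of $v$ and $w$. The definitions of
$H_\eps$ and $G$ say that
\[
  u=g(v+\eps H_\eps),\qquad H_\eps-wg'(v+\eps H_\eps)=\frac{\eps^2G}{2f'(u)} .
\]
As $w=O(1)$ by \eqref{eq:bounds}, the map $\tau\mapsto\tau-wg'(v+\eps\tau)$ has derivative
$1+O(\eps)$ on $\R$. Its unique zero $K$ is $O(1)$ and is a $C^1$ function of $(v,w)$, hence of
$x$. With $\hat u:=g(v+\eps K)$ we get
\begin{equation}\label{eq:K}
  H_\eps-K=\frac{\eps^2G}{2f'(u)}\big(1+O(\eps)\big),\qquad u-\hat u=O(\eps^3|G|).
\end{equation}
Moreover $w\nabla\hat u=K(\nabla v+\eps\nabla K)$, and therefore
\[
  \int_\Omega\big(K\,X\cdot\nabla v+\hat u\Div(wX)\big)=\frac\eps2\int_\Omega K^2\Div X .
\]
Subtract this from \eqref{eq:noether}, multiply by $2\eps^{-2}$ and insert \eqref{eq:K}. The
result is \eqref{eq:inner} with an error of at most
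$C\eps\int_\Omega|G|(1+|\nabla v|+|\nabla w|)$. By \eqref{eq:bounds}, $\eps\nabla v$ and
$\eps\nabla w$ are bounded in $L^2(\Omega)$, so the error is at most
$C\|G\|_{L^2}=C\sqrt\eps\,\|G\|_\eps$.
\end{proof}

\begin{theorem}[Limits of the gradient flows]\label{thm:flow}
Let Assumptions~\ref{ass:sets} and \ref{ass:fields} hold.
\begin{enumerate}
\item If $\eps\partial_tu_\eps=-H_\eps(u_\eps)+O(\eps)$, then $\calV=\sigma H$.
\item If $\eps\partial_tu_\eps=-2\eps^{-2}\big(f'(u_\eps)-\calA_\eps\big)H_\eps(u_\eps)+O(\eps)$,
then
\[
  \calV=-2\sigma^2\Big(\Delta_\Gamma H+H|\FF|^2-\frac12H^3\Big).
\]
\end{enumerate}
\end{theorem}

The equation in (2) is the diffuse Willmore flow that is defined and analyzed in \cite{DKR}.
The display in their Theorem 4.3 omits, by a misprint, the factor $\eps^{-1}$ contained in
$H_\eps$.

\begin{proof}
We write $u=u_\eps$, $H_\eps=H_\eps(u)$ and $G=\nabla_{L^2}\calF_\eps(u)$, where
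$\calF_\eps=\calP_\eps$ in case (1) and $\calF_\eps=\calW_\eps$ in case (2). The symbols
$\iint$, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ stand for $\int$,
$\langle\cdot,\cdot\rangle_\eps$ and $\|\cdot\|_\eps$ with an additional integration over
$(0,T)$. By our assumptions, the estimates of Section~\ref{sec:static} are uniform in $t$.

\smallskip
\emph{Step 1: The profile.} In both cases
\[
  \frac{d}{dt}\calF_\eps(u)=\langle G,-G+O(\eps)\rangle_\eps\leq-\frac12\|G\|_\eps^2+C\eps .
\]
Hence $\calF_\eps(u)$ and $\|G\|$ are bounded, and in either case so is $\|H_\eps\|$. By
Fatou's lemma, Lemma~\ref{lem:weak} applies at almost every time. The shift vanishes because
$u_0(0,y,t)=0$. Thus
\begin{equation}\label{eq:r}
  u=U+O(\eps),\qquad r:=(u-u^*_\eps)/\eps=O(\rho+\eps),\qquad\|r\|=O(1).
\end{equation}

\smallskip
\emph{Step 2: The velocity.} Let $\zeta\in C_c^\infty(\Omega\times(0,T))$ be supported in
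$\{|d|<\delta\}$. Since $\partial_t(\zeta U')=O(\rho/\eps)$, an integration by parts in time
gives $\iint_\Omega\partial_t(u-U)\,\zeta U'=O(\eps)$. Together with
$\partial_tU=\eps^{-1}U'\partial_td$ and the continuity of $\partial_td$, this shows that
\begin{equation}\label{eq:velocity}
  \langle G,\zeta U'\rangle=-\iint_\Omega\partial_tu\,\zeta U'+O(\eps)
  \longrightarrow\frac{c_0}\sigma\iint_\Gamma\calV\zeta .
\end{equation}
In case (1) we have $G=H_\eps$, and the left side also tends to $c_0\iint_\Gamma H\zeta$ by
\eqref{eq:test} and \eqref{eq:weak}. This proves (1). From now on we consider case (2).

\smallskip
\emph{Step 3: Strong convergence.} Put $L:=f'(u)-\calA_\eps$ and $\psi:=\psi_{\sigma\eta H}$.
By Proposition~\ref{pro:model}, \eqref{eq:r}, \eqref{eq:test} and \eqref{eq:gradient},
\[
  H_\eps-\psi=Lr+O(\eps),\qquad L\psi=O(\eps\rho),\qquad LH_\eps=\tfrac12\eps^2G .
\]
The first relation and \eqref{eq:bounds} give $H_\eps=O(1)$. As $L$ is self-adjoint,
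\[
  \|H_\eps-\psi\|^2\leq\langle L(H_\eps-\psi),r\rangle+C\sqrt\eps\,\|H_\eps-\psi\|\to0 .
\]
Let $v:=\calA_\eps u$, $w:=\calA_\eps H_\eps$ and $w^*:=\calA_\eps\psi=\sigma\eta Hq'$. Set
$\tilde v:=v-q=(v^*_\eps-q)+\eps\calA_\eps r$. Then \eqref{eq:bounds} and \eqref{eq:model} imply
\begin{equation}\label{eq:strong}
\begin{gathered}
  \|H_\eps-\sigma HU'\|+\|w-w^*\|+\|\eps\nabla(w-w^*)\|\to0,\\
  \eps\nabla v=q'\nabla d+\eps\nabla\tilde v,\qquad\tilde v=O(\eps),\qquad
  \|\nabla\tilde v\|=O(1).
\end{gathered}
\end{equation}

\smallskip
\emph{Step 4: The Willmore operator.} We apply Lemma~\ref{lem:inner} with
$X:=\eta\,(\zeta\circ\Pi)\nabla d$ and integrate in time. In $\{|d|<\delta\}$ this field is
constant along normals, that is, $DX\nabla d=0$. Applying $\Delta$ to $|\nabla d|^2=1$ gives
$\nabla d\cdot\nabla\Delta d=-|\nabla^2d|^2$. Using \eqref{eq:commutator} with $\phi=d$ we
therefore find
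\[
  Y\cdot\nu=\Delta_\Gamma\zeta+|\FF|^2\zeta,\qquad\Div X=-H\zeta\qquad\text{on }\Gamma(t).
\]
By \eqref{eq:r}, \eqref{eq:strong} and $X\cdot\nabla d=\zeta+O(|d|)$ we have
$\|\eps X\cdot\nabla v/f'(u)-\zeta U'\|=O(\eps)$. So the left side of \eqref{eq:inner} has the
limit \eqref{eq:velocity}. On the right side, \eqref{eq:strong} and \eqref{eq:coarea} give
\[
  \frac1\eps\iint_\Omega H_\eps^2\Div X\to-c_0\sigma\iint_\Gamma H^3\zeta,\qquad
  \iint_\Omega wY\cdot\nabla v\to c_0\sigma\iint_\Gamma H\,Y\cdot\nu .
\]
We claim that the remaining term $\iint_\Omega\nabla w\cdot DX\nabla v$ tends to zero. Since
$DX\nabla d=0$ in $\{|d|<\delta\}$, replacing $v$ by $\tilde v$ causes an exponentially small
error. Replacing then $w$ by $w^*$ costs at most
$C\|\eps\nabla(w-w^*)\|\,\|\nabla\tilde v\|\to0$. Finally, $\nabla w^*=O(\rho/\eps)$ and
$\nabla^2w^*=\eps^{-2}\sigma\eta Hq'''\,\nabla d\otimes\nabla d+O(\rho/\eps)$. Using
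$DX\nabla d=0$ once more, we obtain
\[
  \iint_\Omega\nabla w^*\cdot DX\nabla\tilde v
  =-\iint_\Omega\tilde v\,\big(\Delta X\cdot\nabla w^*+DX:\nabla^2w^*\big)
  =\iint_\Omega O(\rho)=O(\eps).
\]
The limit of \eqref{eq:inner} is thus
\[
  \frac{c_0}\sigma\iint_\Gamma\calV\zeta
  =c_0\sigma\iint_\Gamma\Big(H^3\zeta-2H\big(\Delta_\Gamma\zeta+|\FF|^2\zeta\big)\Big).
\]
We integrate by parts on $\Gamma(t)$. Since $\zeta$ is arbitrary and all terms are continuous,
(2) follows.
\end{proof}

\end{document}
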